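# Linear Relations among Siegel Theta Series of Prime Discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a genus of positive definite even lattices of rank $2k$ and prime determinant. For $2k\le 22$ we show that the Siegel theta series of degree $k-1$ span a space whose dimension is the number of classes having an automorphism of determinant $-1$. The case $2k=6$ is a conjecture of Assaf, Fretwell, Ingalls, Logan, Secord and Voight. We show that the formula fails in rank $24$. We also show that for $2k\le 24$ and any odd squarefree determinant, the degree $k$ theta series of the classes in a genus are linearly independent.

## §1. Introduction and statements of results

The Siegel theta series of the classes in a genus are linearly independent when the degree is large. In small degree they satisfy linear relations, and in general no formula for the number of these relations is known.

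In this paper we give such a formula for lattices of prime determinant. Call a class *ambiguous* if its lattices have an automorphism of determinant $-1$. Let $L_1,\dots,L_h$ represent the classes in a genus of positive definite even lattices of rank $2k\ge4$ and determinant $D$, and suppose $a$ of these classes are ambiguous. We prove (Theorem 3.2) that
$$\dim\operatorname{span}\{\theta_{k-1}(L_1),\dots,\theta_{k-1}(L_h)\}=a\qquad\text{if $D$ is prime and $2k\le22$,}\tag{1}$$
where $\theta_n$ denotes the theta series of degree $n$. The bound $22$ cannot be raised, since (1) is false for $2k=24$, $D=5$ (Theorem 3.5). One degree higher we find (Theorem 3.3) that
$$\dim\operatorname{span}\{\theta_{k}(L_1),\dots,\theta_{k}(L_h)\}=h\qquad\text{if $D$ is odd and squarefree and $2k\le24$.}\tag{2}$$

For $2k=6$, (1) was conjectured by Assaf, Fretwell, Ingalls, Logan, Secord and Voight [2], on the basis of computations for $D<1000$. For $2k=4$ the ambiguous classes were studied by Kitaoka [14] and Ponomarev [20], and degree 2 theta series by Hsia and Hung [12].

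For arbitrary determinant, Kitaoka [15] proved linear independence in degree $2k-1$. Some restriction on $D$ is needed in (2), as the quaternary examples of Böcherer and Schulze-Pillot [4] show. For $D=1$, (2) is known (see [6]). For unimodular lattices of higher rank, see Müller [19]. Our use of Arthur parameters follows the treatment of $D=1$ by Chenevier and Lannes [8].

We now fix notation and state the results that we quote.

Throughout, $V$ is a positive definite quadratic space over $\mathbb Q$ of dimension $2k\ge 4$, with bilinear form $B$ and $Q(x)=\frac12B(x,x)$. We let $L$ be an even lattice on $V$ whose determinant $D$ is odd and squarefree. We write $L^\#$ for its dual and $o(L)$ for the order of its orthogonal group. The Kronecker character $\chi$ of $(-1)^kD$ has conductor $D$ and sign $(-1)^k$. For every prime $\ell$ we have
$$L_\ell\simeq \mathbb H^{k-1}\perp A_\ell,$$
where $\mathbb H$ is the hyperbolic plane and $A_\ell$ is the maximal order of the quadratic algebra attached to $\chi_\ell$, equipped with a unit multiple of the norm form. Thus $SO(V)$ is quasi-split at every prime. We put $K_\ell=O(L_\ell)$ and $K=\prod_\ell K_\ell$.

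Let $M$ be the space of complex functions on the proper classes in the genus of $L$, that is, on
$$O(V)\backslash O(V_{\mathbb A})/\big(SO(V_{\mathbb R})\times K\big).$$
By restriction, $M$ is also the space of automorphic forms on $SO(V)$ fixed by $SO(V_{\mathbb R})\times\prod_\ell SO(L_\ell)$. Right translation by a reflection in $O(V_{\mathbb R})$ gives an involution $\iota$ of $M$, which reverses orientations. Let $M^\pm$ be its eigenspaces. Then $M^+$ is the space of functions on classes, and we set
$$\theta_n(f)=\sum_i\frac{f(L_i)}{o(L_i)}\,\theta_n(L_i)\quad(f\in M^+),\qquad \theta_n(L;Z)=\sum_{x\in L^n}\exp\big(\pi i\operatorname{Tr}((B(x_r,x_s))Z)\big).$$

A *parameter* is a formal sum $\psi=\bigoplus_i\tau_i[d_i]$ of distinct summands. Here $\tau_i$ is a self-dual cuspidal representation of $GL_{n_i}(\mathbb A)$, orthogonal if $d_i$ is odd and symplectic if $d_i$ is even. The dimensions $n_id_i$ add up to $2k$, and $\prod_i\omega_{\tau_i}^{d_i}=\chi$, where $\omega_\tau$ is the central character. The Satake parameters, the weights (the eigenvalues of the infinitesimal character), and the partial $L$-function $L^S(s,\psi)$ are those of the isobaric sum
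$$\boxplus_i\ \boxplus_{j=0}^{d_i-1}\ \tau_i|\cdot|^{(d_i-1)/2-j}.$$
By Jacquet and Shalika [13], $\psi$ is determined by almost all of its Satake parameters. At a place $v$, $\psi$ gives a local Arthur parameter $\psi_v$ and a packet $\Pi(\psi_v)$. We write $S_\psi$ for the group of tuples of signs $(s_i)$ with $\prod_i s_i^{n_id_i}=1$.

We regard $SO(V)$ as a pure inner form of its quasi-split form. Each $\pi_v\in\Pi(\psi_v)$ then defines a character $\langle\cdot,\pi_v\rangle$ of $S_\psi$. This character factors through the component group of the centralizer of $\psi_v$ in $SO_{2k}(\mathbb C)$.

**Theorem 1.1** (Arthur [1], Taïbi [23]).

(a) *We have $M=\bigoplus_\psi M_\psi$, where $\psi$ runs over the parameters with weights $\pm(k-1),\dots,\pm1,0,0$, and $M_\psi$ is spanned by the Hecke eigenforms having the Satake parameters of $\psi$ in $GL_{2k}(\mathbb C)$ at almost all primes.*

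(b) *$M_\psi\ne0$ if and only if there are $\pi_\ell\in\Pi(\psi_\ell)$ with nonzero $SO(L_\ell)$-fixed vectors such that $\prod_v\langle\cdot,\pi_v\rangle=\varepsilon_\psi$. Here $\pi_\infty$ is the trivial representation and $\varepsilon_\psi$ is Arthur's sign character. Both sides are trivial on $(-1,\dots,-1)$.*

(c) *Say $n_i=2$, $d_i$ is even, and $0$ is not a weight of $\tau_i[d_i]$. If $s\in S_\psi$ is $-1$ in position $i$ only, then*
$$\varepsilon_\psi(s)=\prod_{j\ne i}\varepsilon(\tfrac12,\tau_i\times\tau_j)^{\min(d_i,d_j)},\qquad\langle s,\pi_\infty\rangle=(-1)^{d_i/2}.$$

For the explicit formulas in (c), see Chapter 8 of [8] and §3 of [23]. The second formula comes from the rule that the compact form attaches alternating signs to the weights $k-1,k-2,\dots$; the summand occupies $d_i$ consecutive positive weights.

Write $\Delta_w$ for the representation attached to the level one cusp form of weight $w+1$ (when this form is unique). Its weights are $\pm w/2$.

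**Theorem 1.2** (Chenevier and Lannes [8, Theorem F and §9.3]). *Let $\tau$ be a level one algebraic cuspidal representation of some $PGL_n$, with weights at most $11$ in absolute value. Then $\tau$ is the trivial representation $1$ of $GL_1$, or $\operatorname{Sym}^2\Delta_{11}$ (with weights $0,\pm11$), or one of the symplectic representations*
$$\Delta_{11},\ \Delta_{15},\ \Delta_{17},\ \Delta_{19},\ \Delta_{21},\ \Delta_{19,7},\ \Delta_{21,5},\ \Delta_{21,9},\ \Delta_{21,13},$$
*where $\Delta_{w,v}$ has weights $\pm w/2,\pm v/2$. Among the symplectic ones, only $\Delta_{17}$ and $\Delta_{21}$ have $L(\frac12,\tau)=0$.*

For an automorphic representation $\pi$ of $O(V_{\mathbb A})$, let $\Theta_n(\pi)$ be its theta lift to $Sp_{2n}$, formed with all Schwartz functions on $V_{\mathbb A}^n$. As $V$ is anisotropic, every $\pi$ is cuspidal.

**Theorem 1.3.** *Let $\pi$ be irreducible.*

(a) (Rallis [21]) *Say $n\le k-1$ is the least integer with $\Theta_n(\pi)\neq0$. Then $\Theta_n(\pi)$ is cuspidal. If $\sigma$ is one of its constituents, then at almost all primes the Satake parameter of $\pi$ is the sum of that of $1[2k-2n-1]$ and the twist by $\chi$ of that of $\sigma$.*

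(b) (Ginzburg, Jiang and Soudry [10]) *If $L^S(s,\pi)$ has a pole at $s=k-n>0$, then $\Theta_n(\pi\otimes\epsilon)\ne0$ for some character $\epsilon=\prod_{v\in T}\det_v$ with $\#T$ even.*

(c) (Gan, Qiu and Takeda [9]) *Say $\Theta_n(\pi)=0$ for $n<k$, $L^S(1,\pi)\ne0$, and every $\pi_v$ has a nonzero local theta lift to $Sp_{2k}$. Then $\Theta_k(\pi)\ne0$.*

Part (a) is the generalized Eichler Commutation Relation, written in terms of Satake parameters.

**Remark.** The results of [1], and the stabilization of the twisted trace formula [18] used in §2, were published subject to the weighted fundamental lemmas and, in the case of [1], to certain local statements. Proofs of these are given in the preprints [11] and [3].

Our strategy is to compute both sides of (1) one parameter at a time. The number $a$ is the trace of $\iota$ on $M$, and in Proposition 2.1 we show that only parameters with a summand of odd dimension contribute to this trace. When $D$ is prime, only one summand can be ramified (Proposition 2.2). So for $k\le 11$ a contributing parameter must contain some $1[d]$.

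In Propositions 2.3 and 2.4 we show that the pole of $L^S(s,\psi)$ coming from $1[d]$ is never cancelled by a central zero. This pole produces a nonzero theta lift. In Proposition 3.1 we deduce that $\iota=1$ on $M_\psi$ and that $\theta_{k-1}$ is injective there. For this we need two facts about lattices: any $k-1$ vectors are fixed by a reflection of $L_\ell$ (Lemma 4.1), and the classical theta series detects every theta lift (Lemma 4.3). These and the other lemmas are proved in §4, independently of §§2 and 3.

For background on quadratic forms see [16], and for background on automorphic forms attached to lattices see [8].

## §2. Parameters of the eigenforms

The involution $\iota$ preserves Satake parameters in $GL_{2k}(\mathbb C)$, so $M_\psi=M_\psi^+\oplus M_\psi^-$ with $M_\psi^\pm=M_\psi\cap M^\pm$.

**Proposition 2.1.** *We have $a=\sum_\psi(\dim M^+_\psi-\dim M^-_\psi)$. If every summand of $\psi$ has even dimension, then $\dim M_\psi^+=\dim M_\psi^-$.*

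*Proof.* An ambiguous class is one proper class. Any other class consists of two proper classes, which $\iota$ interchanges. So $a=\operatorname{Tr}(\iota|M)$, which is the first claim.

For the second, consider the twisted space $\widetilde G=O(V)\smallsetminus SO(V)$ over $G=SO(V)$. It has rational points, namely reflections. Let $\phi$ be the function on $\widetilde G(\mathbb A)$ that is constant at the real place and is the characteristic function of $K_\ell\cap\widetilde G(\mathbb Q_\ell)$ at each $\ell$. Suitably normalized, $\phi$ acts on $L^2(G(\mathbb Q)\backslash G(\mathbb A))$ as the projection onto $M$ followed by $\iota$. Since $G$ is anisotropic, the discrete part of the twisted trace formula is simply the trace on this $L^2$-space.

Say $\operatorname{Tr}(\iota|M_\psi)\neq0$. Then some family $c$ of Satake parameters for $G$ belonging to $\psi$ contributes a nonzero term to this formula. By the stabilization [18, X.8.1], $c$ is the image of a family occurring in the stable discrete trace formula of an elliptic endoscopic group of $\widetilde G$.

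These groups are the $Sp_{2r}\times Sp_{2r'}$ with $r+r'=k-1$. Their dual groups $SO_{2r+1}\times SO_{2r'+1}$ are embedded in $O_{2k}$ with the two factors twisted by characters $\eta,\eta'$ of order at most 2 (see §1.2 and §4.2 of [1]). By Corollary 3.4.3 of [1], a family occurring in the stable discrete trace formula of $Sp_{2r}$ belongs to a formal sum $\bigoplus\tau[d]$ of dimension $2r+1$.

Hence, by [13], $\psi=(\eta\otimes\psi')\oplus(\eta'\otimes\psi'')$ with $\psi'$ of odd dimension. So $\psi$ has a summand of odd dimension. $\square$

**Proposition 2.2.** *Say $M_\psi\ne0$. Every $\tau_i$ is unramified at the primes not dividing $D$. For each $p\mid D$ exactly one $\tau_i$ is ramified at $p$, and it has $d_i=1$. Its local parameter at $p$ is a sum of unramified characters and one quadratic character that agrees with $\chi_p$ on $\mathbb Z_p^\times$.*

*If also $k\le12$, then a summand with $d_i>1$ is either $1[d]$ with $d$ odd, or $\tau[e]$ with $e$ even and $\tau$ one of the symplectic representations of Theorem 1.2. At most one summand is $1[d]$ with $d>1$.*

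*Proof.* By Theorem 1.1(b) and Lemma 4.4(b), the parameter of each $\tau_{i,\ell}$ is trivial on $SL_2(\mathbb C)$. Also, inertia acts on the sum of these parameters, the $i$th taken $d_i$ times, as $\chi_\ell\oplus1^{2k-1}$. This gives the first paragraph, the ramified character being quadratic because $\tau_i$ is self-dual.

So if $d_i>1$, then $\tau_i$ has level one. Its central character is quadratic and unramified, hence trivial, and Theorem 1.2 applies. The summand $\operatorname{Sym}^2\Delta_{11}[d]$ with $d>1$ has a weight greater than $11$, so it does not occur. Two summands $1[d]$, $1[d']$ with $d,d'>1$ would both have the weight $1$, which has multiplicity one in $\psi$. $\square$

Next we control the summands whose central $L$-value is zero.

**Proposition 2.3.** *Say $k\le12$, $M_\psi\ne0$, and $\psi$ has a summand $\Delta_w[e]$ with $w=17$ or $21$. Then $\psi$ has a summand $1[d]$ with $d>e$.*

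*Proof.* The largest weight of $\Delta_w[e]$ is $(w+e-1)/2\le 11$. So $e\le6$, and $0$ is not a weight of this summand. Let $s\in S_\psi$ be $-1$ on this summand only.

At a prime $\ell$ the parameter of $\Delta_w$ is $\alpha\oplus\alpha^{-1}$ with $\alpha$ unramified. So the corresponding part of $\psi_\ell$ is the sum of two invariant, totally isotropic subspaces in duality. Scaling them by $t$ and $t^{-1}$ gives a torus that centralizes $\psi_\ell$ and contains $s$. Thus $\langle s,\pi_\ell\rangle=1$ for all $\ell$, and Theorem 1.1 gives
$$\varepsilon_\psi(s)=(-1)^{e/2}.\tag{3}$$

We now compute $\varepsilon_\psi(s)$ from Theorem 1.1(c). Summands with $d_j$ even contribute $1$. A summand $1[d]$ with $d>1$ contributes $(-1)^{\min(e,d)}$, since $\varepsilon(\frac12,\Delta_w)=i^{w+1}=-1$. The remaining contribution is $\varepsilon(\frac12,\Delta_w\times\Phi)$, where $\Phi$ is the sum of the $\tau_j$ with $d_j=1$. We evaluate it place by place.

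Unramified characters contribute $1$. For $p\mid D$, the ramified quadratic character $\mu$ of Proposition 2.2 contributes
$$\varepsilon(\tfrac12,\alpha\mu)\,\varepsilon(\tfrac12,(\alpha\mu)^{-1})=\mu(-1)=\chi_p(-1).$$
So the finite places together give $(-1)^k$.

At the real place, let $I_m$ be the 2-dimensional parameter with weights $\pm m/2$. We have $\varepsilon(I_m)=i^{m+1}$ and $I_w\otimes I_m=I_{w+m}\oplus I_{|w-m|}$. The constituents of $\Phi$ are unitary and generic with integral weights, so the real parameter of $\Phi$ is a sum of representations $I_{2u}$ with $u>0$ and characters of order at most 2. The term $I_{2u}$ contributes $-1$ if $2u>w$ and $1$ otherwise. Each character contributes $i^{w+1}=-1$. Hence
$$\varepsilon(\tfrac12,\Delta_w\times\Phi)=(-1)^{k+b+z},$$
where $b$ counts the weights of $\Phi$ exceeding $w/2$, and $z$ counts its zero weights.

The parameter $\psi$ has $k-1-(w+e-1)/2$ weights above those of $\Delta_w[e]$. Since the nonzero weights of $\psi$ are distinct, those not belonging to $\Phi$ come from symplectic summands, in intervals of even length. As $(w+1)/2$ is odd, we get $k+b\equiv1+e/2\pmod 2$. Also, a symplectic summand has the weight $0$ an even number of times. So $z$ is odd exactly when $\psi$ has a summand $1[d]$ with $d>1$. Therefore
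$$\varepsilon_\psi(s)=\begin{cases}(-1)^{e/2+\min(e,d)}&\text{if $\psi$ has a summand $1[d]$ with $d>1$,}\\-(-1)^{e/2}&\text{otherwise.}\end{cases}$$
By (3) we are in the first case, and $\min(e,d)$ is even. Since $d$ is odd, $e<d$. $\square$

**Proposition 2.4.** *Say $k\le12$ and $M_\psi\ne0$. If $\psi$ has a summand $1[d]$, and $d$ is maximal, then $L^S(s,\psi)$ has a pole at $s=(d+1)/2$. If $\psi$ has no such summand, then $L^S(s,\psi)$ is holomorphic and nonzero at $s=1$.*

*Proof.* Set $s_0=(d+1)/2$ in the first case and $s_0=1$ in the second. In the first case, $1[d]$ contributes the factors $\zeta^S(1)\zeta^S(2)\cdots\zeta^S(d)$ at $s_0$, and so gives a pole. We show that in both cases every other summand gives a finite nonzero value.

For a summand $\tau[1]$ this follows from the nonvanishing theorem of [13]. (If $\tau=1$, then $d\geq3$ and $s_0\ge2$.) By Proposition 2.2 the summands left are the symplectic $\tau[e]$ of level one. They contribute values $L^S(x,\tau)$ with $x\in\frac12+\mathbb Z$ and $x\ge s_0-(e-1)/2$.

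Let $v/2$ be the least positive weight of $\tau$. Then $e-1\le v$, as otherwise $\tau[e]$ would have the weight $1$ twice. So $x>-v/2$, and the archimedean factor of $\tau$ is finite at $x$. The Euler factors at the primes $\ell\in S$ are also finite, since Satake parameters lie strictly between $\ell^{-1/2}$ and $\ell^{1/2}$ in absolute value [13].

The completed $L$-function of $\tau$ is entire. It is nonzero for $x\geq 3/2$ and, by the functional equation, for $x\le-1/2$. So a zero requires $x=1/2$, and then $\tau$ is $\Delta_{17}$ or $\Delta_{21}$ by Theorem 1.2. For these $\tau$, Proposition 2.3 puts us in the first case with $d>e$, and so $x\ge3/2$. $\square$

## §3. Theta series of degrees $k-1$ and $k$, and rank 24

By Lemma 4.3, the kernel of $\theta_n$ consists of those $f\in M^+$ that generate a representation of $O(V_{\mathbb A})$ with $\Theta_n=0$. So this kernel is stable under the Hecke operators, and it is the sum of its intersections with the spaces $M_\psi^+$.

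**Proposition 3.1.** *Say $k\le12$ and $M_\psi\neq0$.*

(a) *If $\psi$ has no summand $1[d]$, then $\theta_n(M_\psi^+)=0$ for all $n\le k-1$.*

(b) *If $\psi$ has a summand $1[d]$, then $M_\psi^-=0$ and $\theta_{k-1}$ is injective on $M_\psi^+$.*

*Proof.* Take a nonzero $f\in M_\psi^\pm$. It generates a semisimple representation of $O(V_{\mathbb A})$; let $\pi$ be any irreducible summand. Each $\pi_\ell$ has a $K_\ell$-fixed vector, and $L^S(s,\pi)=L^S(s,\psi)$. Also $\pi_\infty=1$ if $f\in M^+$, and $\pi_\infty=\det$ if $f\in M^-$.

(a) Suppose $\pi$ first lifts in degree $n\le k-1$. The cuspidal representation $\sigma$ of Theorem 1.3(a) has an Arthur parameter $\psi'$ by [1]. (For $n=0$ take $\psi'=1$.) By [13],
$$\psi=(\chi\otimes\psi')\oplus1[2k-2n-1],$$
contrary to hypothesis. So $\Theta_n(\pi)=0$ for every $\pi$ and every $n\le k-1$, and hence $\theta_n(f)=0$.

(b) By Proposition 2.4 and Theorem 1.3(b), $\Theta_n(\pi\otimes\epsilon)\ne0$ for some $n\le k-1$ and some $\epsilon=\prod_{v\in T}\det_v$ with $\#T$ even. So the contragredient of each $\pi_v\otimes\epsilon_v$ is a quotient of the Schwartz space of $V_v^n$.

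If a prime $\ell$ were in $T$, this quotient would contain a nonzero vector on which $K_\ell$ acts by $\det$. As $K_\ell$ is compact, so would the Schwartz space, contradicting Lemma 4.1. So $T$ contains no prime, and since $\#T$ is even, $T$ is empty.

Lemma 4.1 at the real place now shows $\pi_\infty\ne\det$. Thus $f\in M^+$. Finally $\Theta_n(\pi)\ne0$, so $\theta_n(f)\ne0$ by Lemma 4.3. The Fourier coefficients of $\theta_n(f)$ are among those of $\theta_{k-1}(f)$, and so $\theta_{k-1}(f)\neq0$. $\square$

We can now prove (1).

**Theorem 3.2.** *Say $D$ is prime and $2k\le22$. Then the series $\theta_{k-1}(L_i)$ span a space of dimension $a$. Equivalently, the dimension of the kernel of $\theta_{k-1}$ is the number of classes with no automorphism of determinant $-1$.*

*Proof.* By Proposition 2.1 it is enough to show, for each $\psi$ with $M_\psi\ne0$, that
$$\dim\theta_{k-1}(M_\psi^+)=\dim M_\psi^+-\dim M_\psi^-.\tag{4}$$

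Say every summand of $\psi$ has even dimension. Then the left side of (4) is $0$ by Proposition 3.1(a), and the right side is $0$ by Proposition 2.1.

Otherwise $\psi$ has at least two summands of odd dimension. Since $D$ is prime, Proposition 2.2 shows that one of them, $\tau[d]$, has level one. By Theorem 1.2, $\tau$ is $1$ or $\operatorname{Sym}^2\Delta_{11}$. The weights of $\psi$ are at most $k-1\le10$, so $\tau=1$. By Proposition 3.1(b), both sides of (4) equal $\dim M_\psi^+$. $\square$

**Theorem 3.3.** *Say $D$ is odd and squarefree and $2k\le24$. Then $\theta_k(L_1),\dots,\theta_k(L_h)$ are linearly independent.*

*Proof.* We show $\theta_k(f)\ne0$ for each nonzero $f\in M_\psi^+$. If $\psi$ has a summand $1[d]$, this follows from Proposition 3.1(b). So suppose it has none, and let $\pi$ be an irreducible summand of the representation generated by $f$.

By the proof of Proposition 3.1(a), $\Theta_n(\pi)=0$ for $n<k$. By Proposition 2.4, $L^S(1,\pi)\ne0$. It remains to check the local condition of Theorem 1.3(c).

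Let $n(\cdot)$ denote the least $n$ for which the local lift to $Sp_{2n}$ is nonzero; the lifts are then nonzero for all larger $n$. We have $n(\pi_\infty)=0$. At a prime $\ell$, the conservation relation of Sun and Zhu [22] states that
$$n(\pi_\ell)+n(\pi_\ell\otimes\det)=2k.$$
Lemma 4.1 gives $n(\pi_\ell\otimes\det)\ge k$, and so $n(\pi_\ell)\le k$. Hence $\Theta_k(\pi)\ne0$, and Lemma 4.3 gives $\theta_k(f)\ne0$. $\square$

Together the two theorems give the following.

**Corollary 3.4.** *Say $D$ is prime and $2k\le22$. If some class in the genus is not ambiguous, then $k$ is the least degree in which the theta series of the classes are linearly independent. If every class is ambiguous, then they are already independent in degree $k-1$.* $\square$

In rank 24 the summand $\operatorname{Sym}^2\Delta_{11}$ does occur.

**Theorem 3.5.** *For $2k=24$ and $D=5$, the series $\theta_{11}(L_i)$ span a space of dimension less than $a$.*

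*Proof.* By Lemma 4.5 every lattice in the genus has a root, and hence a reflection. So $a=h$, and we must show that $\theta_{11}$ has a nonzero kernel. Take
$$\psi=\operatorname{Sym}^2\Delta_{11}\oplus\Delta_{11}[10]\oplus\chi .$$
This has the weights required in Theorem 1.1(a), and it has no summand $1[d]$. By Proposition 3.1(a) it suffices to show $M_\psi\ne0$, since $a=h$ implies $M^-=0$.

At each prime $\ell$, the Langlands parameter attached to $\psi_\ell$ has the form $\chi_\ell\oplus1\oplus\bigoplus_{i=1}^{11}(\mu_i\oplus\mu_i^{-1})$ with $\mu_i$ unramified. By Lemma 4.4(a), its $L$-packet has a member $\pi_\ell$ with an $SO(L_\ell)$-fixed vector. This $L$-packet lies in $\Pi(\psi_\ell)$ by Proposition 7.4.1 of [1].

Modulo $(-1,-1,-1)$, the group $S_\psi$ is generated by $s=(1,-1,1)$. As in the proof of Proposition 2.3, $\langle s,\pi_\ell\rangle=1$ for all $\ell$. So $\prod_v\langle s,\pi_v\rangle=(-1)^5=-1$. The local formulas in that proof also give
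$$\varepsilon(\tfrac12,\Delta_{11}\times\operatorname{Sym}^2\Delta_{11})=i^{34}\,i^{12}\,i^{12}=-1,\qquad\varepsilon(\tfrac12,\Delta_{11}\times\chi)=i^{12}\chi_5(-1)=1.$$
So $\varepsilon_\psi(s)=-1$ as well, and $M_\psi\ne0$ by Theorem 1.1(b). $\square$

## §4. Lemmas on lattices and their local groups

In Lemmas 4.1–4.4 there is no upper bound on $k$.

**Lemma 4.1.** *Say $n\le k-1$. A function on $V_\ell^n$ on which $K_\ell$ acts by $\det$ is zero. The same holds for $V_{\mathbb R}^n$ and $O(V_{\mathbb R})$.*

*Proof.* It suffices to show that each $x=(x_1,\dots,x_n)$ is fixed by a reflection in the group. Over $\mathbb R$ this is clear.

At $\ell$, the vectors of $L_\ell$ orthogonal to all the $x_i$ form a primitive sublattice of rank at least $k+1$. A subspace of $L/\ell L$ on which $Q$ vanishes has dimension at most $k$. Indeed, $L/\ell L$ is either regular of dimension $2k$, or the sum of a 1-dimensional radical and a regular space of dimension $2k-1$. So our sublattice contains a vector $y$ with $Q(y)$ a unit. The reflection $u\mapsto u-B(u,y)Q(y)^{-1}y$ lies in $K_\ell$ and fixes $x$. $\square$

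Call a tuple of vectors in a lattice *primitive* if it extends to a basis.

**Lemma 4.2.** *Two primitive $r$-tuples $y,y'$ in $L_\ell^\#$ with the same Gram matrix lie in the same $K_\ell$-orbit.*

*Proof.* If $\ell\nmid D$, this is Witt's theorem for regular quadratic modules over a local ring [16, §4].

So say $\ell=p$ divides $D$. Then $L_p=U\perp\mathbb Z_pe$, with $U$ unimodular, $B(e,e)=pu$, and $u$ a unit. Define $t:L_p^\#\to\mathbb Z/p\mathbb Z$ by $t(x+ce/p)=c$ for $x\in U$. We have
$$pB(x,x')\equiv u\,t(x)t(x')\pmod p\qquad(x,x'\in L_p^\#).$$
Hence $t(y_i')=\pm t(y_i)$, with one sign for all $i$. Since $-1\in K_p$, we may assume the sign is $+$.

Adjoin an orthogonal vector $v$ with $B(v,v)=-pu$, and set
$$N=\{x+cv/p:\ x\in L_p^\#,\ c\in\mathbb Z_p,\ c\equiv t(x)\ (\mathrm{mod}\ p)\}=U\perp\Big(\mathbb Z_pe+\mathbb Z_p\frac{e+v}p\Big).$$
Then $N$ is unimodular, $N\cap v^\perp=L_p$, and orthogonal projection identifies $N/\mathbb Z_pv$ with $L_p^\#$.

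Choose integers $c_i\equiv t(y_i)$. The tuples
$$(y_1+c_1v/p,\dots,y_r+c_rv/p,\ v),\qquad(y'_1+c_1v/p,\dots,y'_r+c_rv/p,\ v)$$
are primitive in $N$ and have the same Gram matrix. By Witt's theorem an isometry of $N$ takes the first to the second. It fixes $v$, so it restricts to an element of $K_p$ taking $y$ to $y'$. $\square$

**Lemma 4.3.** *Let $f\in M^+$ generate the representation $\Pi$ of $O(V_{\mathbb A})$. Then $\theta_n(f)=0$ if and only if $\Theta_n(\Pi)=0$.*

*Proof.* The series $\theta_n(f)$ is the theta lift of $f$ for one particular Schwartz function. So one implication is clear.

Say $\theta_n(f)=0$. The $L_i$ have the same determinant, so the theta inversion formula gives $\sum_if(L_i)\theta_n(L_i^\#)/o(L_i)=0$. Let $T$ be a positive definite rational matrix of size $r\le n$. The number $r^*(L_i^\#,T)$ of primitive $r$-tuples with Gram matrix $T$ is, by Möbius inversion, a finite linear combination of representation numbers of $L_i^\#$, with coefficients independent of $i$. Hence
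$$\sum_i\frac{f(L_i)}{o(L_i)}\,r^*(L_i^\#,T)=0\qquad(0\le r\le n).\tag{5}$$

The Schwartz space of $V_{\mathbb A}^n$ is stable under both members of the dual pair. So we only need to show that
$$\int_{O(V)\backslash O(V_{\mathbb A})}f(g)\sum_{x\in V^n}\varphi(g^{-1}x)\,dg=0\tag{6}$$
for every Schwartz function $\varphi$. By averaging, we may assume $\varphi$ is invariant under $O(V_{\mathbb R})\times K$.

For each $r\le n$, fix representatives $A$ for the rank $r$ matrices in $\mathbb Q^{r,n}$ modulo left multiplication by $GL_r(\mathbb Z)$. Given $g$, each $x\in V^n$ is uniquely $yA$, with $A$ one of these representatives and $y$ a primitive $r$-tuple in $(gL)^\#$. (Here $y$ is a basis for the intersection of $(gL)^\#$ with the span of $x$.)

By Lemma 4.2 and Witt's theorem over $\mathbb R$, the value $\varphi(g^{-1}yA)$ depends only on $A$ and the Gram matrix $T$ of $y$. Call it $c(A,T)$. Then
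$$\sum_{x\in V^n}\varphi(g^{-1}x)=\sum_{r,A,T}c(A,T)\,r^*((gL)^\#,T),$$
and the sum converges absolutely. The integral in (6) is a constant times the sum over the classes with weights $1/o(L_i)$. So (6) follows from (5). $\square$

**Lemma 4.4.**

(a) *An irreducible representation of $SO(V_\ell)$ with a nonzero $SO(L_\ell)$-fixed vector has a Langlands parameter that is trivial on $SL_2(\mathbb C)$ and equals $\chi_\ell\oplus1^{2k-1}$ on inertia. Every parameter $\chi_\ell\oplus1\oplus\bigoplus_{i=1}^{k-1}(\mu_i\oplus\mu_i^{-1})$ with $\mu_i$ unramified arises in this way.*

(b) *If $\Pi(\psi_\ell)$ contains such a representation, then the Langlands parameter attached to $\psi_\ell$ is also trivial on $SL_2(\mathbb C)$ and equal to $\chi_\ell\oplus1^{2k-1}$ on inertia.*

*Proof.* (a) The group $SO(L_\ell)$ is a special maximal compact subgroup. So the representations in question are the spherical constituents of the unramified principal series (see [7]). If $\chi_\ell=1$, the group is split and the claims are standard.

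Otherwise the maximal torus is $(\mathbb Q_\ell^\times)^{k-1}\times SO(A_\ell)$, and its last factor lies in $SO(L_\ell)$. So the inducing character is $(\mu_1,\dots,\mu_{k-1},1)$ with $\mu_i$ unramified, and it has the parameter displayed in (a). We must see that the spherical constituent has the same parameter.

Move the inducing character into the closed positive chamber. Inducing in stages, the spherical vector lies in a standard module whose tempered part is a summand of a unitary principal series, up to twist. The Langlands quotient of this module has the displayed parameter.

Each rank one subgroup is isogenous to $SL_2(F)$, with $F$ equal to $\mathbb Q_\ell$ or its quadratic extension attached to $\chi_\ell$, and $SL_2(\mathcal O_F)$ preserves $L_\ell$. So the long intertwining operator multiplies the spherical vector by a product of factors $(1-q^{-1}z)/(1-z)$ with $|z|<1$, where $q$ is the order of the residue field of $F$ [7, Theorem 3.1]. This product is nonzero. Hence the Langlands quotient is the spherical constituent.

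(b) First say $\psi_\ell$ is bounded on the Weil group, and let $\phi$ be the Langlands parameter attached to it. We use two results of Mœglin [17] on the Langlands parameter $\phi_\pi$ of any $\pi\in\Pi(\psi_\ell)$. (Her packets agree with Arthur's by Xu [24].)

* The parameters $\phi_\pi$ and $\phi$ agree on the Weil group, embedded by $w\mapsto(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2}))$. In particular they agree on inertia.
* The unipotent class defined by the restriction of $\phi$ to $SL_2(\mathbb C)$ lies in the closure of the one defined by $\phi_\pi$.

With (a), these give the claim.

In general $\psi_\ell=\psi_1\oplus\psi_0\oplus\psi_1^\vee$ with $\psi_0$ bounded. Then $\Pi(\psi_\ell)$ consists of the constituents of the representations induced from $\rho\otimes\pi_0$, where $\pi_0\in\Pi(\psi_0)$ and $\rho$ is the representation of a product of general linear groups attached to $\psi_1$ [1, §1.5]. If a constituent has an $SO(L_\ell)$-fixed vector, then by the Iwasawa decomposition $\rho$ is unramified, and $\pi_0$ has a vector fixed by $SO(L')$. Here $L'$ is obtained from $L_\ell$ by removing hyperbolic planes. So the claim follows from the bounded case applied to $\psi_0$. $\square$

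Our last lemma uses Borcherds' list [5] of the 121 even lattices of rank 25 and determinant 2. We need only one fact from it: if such a lattice has root system $A_1^m$ with $0\le m\le5$, then it is $A_1\perp\Lambda$, where $\Lambda$ is the Leech lattice. Below, the norm of $x$ means $B(x,x)$, and a root is a vector of norm 2.

**Lemma 4.5.** *Every positive definite even lattice $L$ of rank $24$ and determinant $5$ has a root.*

*Proof.* By Milgram's formula, $L^\#/L$ has a generator $y$ of norm congruent to $-2/5$ modulo $2$. Adjoin an orthogonal vector $w$ of norm $10$, and set
$$N=L+\mathbb Zw+\mathbb Z(y+w/5).$$
Then $N$ is even, of rank 25 and determinant 2. The vector $v=w/2$ lies in $N^\#$ and has norm $5/2$, and $L=N\cap v^\perp$. Suppose $L$ has no root. Then $B(r,v)\in\{\pm1,\pm2\}$ for every root $r$ of $N$.

Say $B(r,v)=2$ for some root $r$. Then $v-r\in N^\#$ has norm $1/2$. So $u=2(v-r)$ is a root and $N=\mathbb Zu\perp N_0$, with $N_0$ even unimodular of rank 24. We have $B(r,u)=0$, so $r\in N_0$. Thus $N_0$ is a Niemeier lattice with roots, and its root system has rank 24. Such a root system contains a root orthogonal to $r$. This root is orthogonal to $v=u/2+r$, a contradiction.

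So $B(r,v)=\pm1$ for all roots $r$. If two roots had inner product $-1$, their sum would be a root having even inner product with $v$. Hence the root system of $N$ is $A_1^m$. Projecting $v$ onto its span gives $m/2\le5/2$, and so $N=A_1\perp\Lambda$. But the nonzero norms less than $4$ in the dual of this lattice are $1/2$ and $2$. This contradicts the existence of $v$. $\square$
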